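\documentclass[11pt,a4paper]{amsart}

\usepackage[margin=25truemm]{geometry}
\usepackage{amsmath,amssymb,mathtools,bm}
\usepackage{hyperref}

\DeclareMathOperator{\WRT}{WRT}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\veps}{\varepsilon}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[WRT invariants as radial limits: a short proof]{Witten--Reshetikhin--Turaev invariants as radial limits of homological blocks: a short proof}
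\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the Witten--Reshetikhin--Turaev (WRT) invariants of a negative definite plumbed homology sphere are radial limits of its homological block.
This was conjectured by Gukov--Pei--Putrov--Vafa and proved by Murakami, first for a class of plumbing graphs and later for all of them.
We write the homological block as a Gaussian average of a finite trigonometric sum, and compare this sum with the one giving the WRT invariant.
The extra terms have a pole of order $d-2$ at a vertex of degree $d$, but at least $d-1$ branches at that vertex contribute a zero each, because their sums are odd functions.
The proof uses no Euler--Maclaurin summation, no arithmetic of the weights, and no modification of the graph.
\end{abstract}

\maketitle

\tableofcontents


\section{Introduction} \label{sec:intro}


This paper is about Witten--Reshetikhin--Turaev (WRT) invariants, the quantum invariants of $3$-manifolds which originate in the works of Witten~\cite{Witten} and Reshetikhin--Turaev~\cite{RT}.
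Lawrence--Zagier~\cite{LZ} discovered that for the Poincar\'e homology sphere they are radial limits of a $q$-series, and Hikami~\cite{Hikami} extended this to Brieskorn homology spheres.
Gukov--Pei--Putrov--Vafa~\cite{GPPV} then attached $q$-series, the homological blocks, to all negative definite plumbed manifolds and predicted the same relation.

Their prediction was confirmed for Seifert homology spheres by Andersen--Misteg{\aa}rd~\cite{AM} and Fuji--Iwaki--Murakami--Terashima~\cite{FIMT} (see also \cite{AHLMSS}), and for H-graphs by Mori--Murakami~\cite{MM}.
The main theorem of Murakami~\cite{M1} covers the plumbed homology spheres for which each vertex has at most one neighbour that is not a leaf.
Murakami~\cite{M2} later treated all negative definite plumbings.
Our aim is a simpler proof of these theorems.

The setting is the following.
A plumbing graph $\Gamma = (V, E, (w_v)_{v \in V})$ is a finite tree with an integer $w_v$ at each vertex.
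Its linking matrix $W$ has diagonal entries $w_v$, and its off-diagonal $(u,v)$-entry is $1$ if $\{u,v\} \in E$ and $0$ otherwise.
We suppose that $W$ is negative definite and $\det W = \pm 1$, so that the plumbed manifold $M(\Gamma)$ is an integral homology sphere.
We write $\widehat{Z}_\Gamma(q)$ for its homological block.
We fix an integer $k \ge 2$ and write $\WRT_k$ for the WRT invariant, with $\WRT_k(S^3) = 1$.
Put $\bm{e}(z) \coloneqq e^{2\pi i z}$ and $\zeta_n \coloneqq \bm{e}(1/n)$.
The radial limit $q \to \zeta_k$ is taken along
\begin{equation} \label{eq:q}
	q = \zeta_k e^{-t^2}, \quad t \to +0,
	\qquad \text{where } q^a \coloneqq \bm{e}(a/k)\, e^{-at^2} \text{ for } a \in \Q.
\end{equation}

\begin{conj}[{\cite[Conjecture 2.1, Equation (A.28)]{GPPV}}] \label{conj:GPPV}
	\[
	\WRT_k(M(\Gamma))
	= \frac{1}{2(\zeta_{2k} - \zeta_{2k}^{-1})} \lim_{q \to \zeta_k} \widehat{Z}_\Gamma(q).
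	\]
\end{conj}

We prove it with no condition on the shape of the tree, so the following statement contains the main theorem of \cite{M1}.

\begin{thm} \label{thm:main}
	Conjecture~\ref{conj:GPPV} holds for every plumbing graph whose linking matrix is negative definite of determinant $\pm 1$.
\end{thm}

The same argument gives non-tangential limits, and also the main theorem of \cite{M2} for arbitrary $\det W$ (Remarks~\ref{rem:nontangential} and~\ref{rem:det}).

The difficulty lies in the function $\prod_v (z_v - z_v^{-1})^{2 - \deg(v)}$, from which both invariants are built.
The WRT invariant is a sum over $2k$-th roots of unity which omits the poles $z_v = \pm 1$, whereas the homological block feels these poles.
In \cite{M1}, they are handled by a multivariable Euler--Maclaurin formula with polynomial weights, together with a vanishing result for Gauss sums that depends on the coprimality of the weights of the leaves.
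In \cite{M2}, that formula is developed further, and the Laurent expansion of a meromorphic function is analysed along a sequence of pruned trees.

We need only a first-order estimate.
We write $\widehat{Z}_\Gamma(\zeta_k e^{-t^2})$ exactly as a Gaussian average of a finite sum, on contours at distance of order $t$ from the poles.
There the pole at a vertex $v$ costs $t^{2 - \deg(v)}$.
After we choose a root, at least $\deg(v) - 1$ branches hang from $v$.
The sum over each of them is an odd function up to an error of order $t$, so it has size $t$ at the pole.
Hence the pole contributes only $t^{2 - \deg(v)}\, t^{\deg(v) - 1} = t$.

Several ingredients come from earlier work.
Reciprocity of Gauss sums was used to link the two invariants in \cite[Appendix A]{GPPV}.
The idea of deforming the WRT sum into a meromorphic function is from \cite{M1,M2}, and working from the leaves inwards is the principle of the pruning in \cite{M2}.
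Our integral formula (Proposition~\ref{prop:integral}) is the WRT analogue of the one of Misteg{\aa}rd--Murakami~\cite[Section 1.1]{MiMu} for Costantino--Geer--Patureau-Mirand invariants; in their setting the integrand is holomorphic at the origin, so the difficulty above does not arise.
The oddness is an instance of the familiar antisymmetry of quantum invariants in a colour.
What we add is the uniform estimate on the shrinking contours (Proposition~\ref{prop:estimate}) and its direct proof.
It takes the place of the asymptotic formulas and of the analysis of Laurent coefficients in \cite{M1,M2}, and no result of these two papers is used.

Here is the plan.
Section~\ref{sec:notation} fixes notation.
In Section~\ref{sec:WRT}, we write WRT invariants as iterated sums over branches and observe the oddness.
In Section~\ref{sec:HB}, we derive the integral formula.
Section~\ref{sec:estimate} contains the estimate, and Section~\ref{sec:proof} completes the proof.


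\section{Notations for plumbing graphs} \label{sec:notation}


This section collects the notation used below.
Choose any vertex $r \in V$ as a root, and let $\ch(v)$ be the set of children of a vertex $v$.
Then
\begin{equation} \label{eq:children}
	\abs{\ch(v)} = \deg(v) - 1 \quad (v \neq r), \qquad \abs{\ch(r)} = \deg(r).
\end{equation}
Each edge joins a vertex to one of its children, so for $\mu \in \Z^V$ we have
\begin{equation} \label{eq:form}
	\mu^\top W \mu = \sum_{v \in V} w_v \mu_v^2 + 2 \sum_{v \in V} \sum_{u \in \ch(v)} \mu_v \mu_u .
\end{equation}
All recursions and inductions on vertices treat the children of $v$ before $v$, and empty products are $1$.

We put
\[
A \coloneqq \Z/2k\Z, \qquad
A^\circ \coloneqq A \smallsetminus \{0, k\}, \qquad
\Delta \coloneqq -\frac{1}{4} \sum_{v \in V} (w_v + 3), \qquad
\gamma \coloneqq \frac{\bm{e}(\abs{V}/8)}{(2k)^{\abs{V}/2}}.
\]
Let $X \subset \bbC^V$ be the union of the contours $\R^V + i\veps$ for $\veps \in \{\pm 1\}^V$.
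For $n \in A$, $v \in V$, $t > 0$ and $x \in X$, let
\[
s(n) \coloneqq 2i \sin \frac{\pi n}{k} = \zeta_{2k}^n - \zeta_{2k}^{-n}, \qquad
s_v(n) \coloneqq 2i \sin \left( \frac{\pi n}{k} + t x_v \right).
\]
The number $s(n)$ vanishes exactly for $n \in \{0, k\}$, and $s_v(n)$ never vanishes.
The two sums which we will compare are
\begin{align*}
	\Phi^\circ &\coloneqq \sum_{\mu \in (A^\circ)^V} \zeta_{4k}^{\mu^\top W \mu} \prod_{v \in V} s(\mu_v)^{2 - \deg(v)}, \\
	\Phi(t,x) &\coloneqq \sum_{\mu \in A^V} \zeta_{4k}^{\mu^\top W \mu} \prod_{v \in V} s_v(\mu_v)^{2 - \deg(v)}.
\end{align*}


\section{WRT invariants as iterated sums} \label{sec:WRT}


In this section, we sum the WRT invariant one vertex at a time.
For a negative definite plumbing, the surgery formula defining the invariant takes the following form, which is also the point of departure in \cite{M1,M2}.

\begin{prop}[{\cite[Equation (A.12)]{GPPV}}] \label{prop:WRT}
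	\[
	\WRT_k(M(\Gamma)) = \frac{\gamma\, \bm{e}(\Delta/k)}{2(\zeta_{2k} - \zeta_{2k}^{-1})}\, \Phi^\circ .
	\]
\end{prop}

For $v \in V$ and $m \in A$, define the branch sum $B_v^\circ(m)$ recursively by
\begin{equation} \label{eq:B0}
	B_v^\circ(m) \coloneqq
	\sum_{n \in A^\circ} \zeta_{4k}^{w_v n^2 + 2mn}\, s(n)^{2 - \deg(v)} \prod_{u \in \ch(v)} B_u^\circ(n).
\end{equation}
Expanding the recursion and using \eqref{eq:form}, we get $\Phi^\circ = B_r^\circ(0)$.

\begin{lem} \label{lem:odd}
	For $v \neq r$, the function $B_v^\circ \colon A \to \bbC$ is odd.
	In particular, $B_v^\circ(0) = B_v^\circ(k) = 0$.
\end{lem}

\begin{proof}
	The function $s$ is odd, and by induction so is $B_u^\circ$ for each of the $\deg(v) - 1$ children $u$ of $v$.
	Hence the substitution $(m,n) \mapsto (-m,-n)$ multiplies the summand of \eqref{eq:B0} by $(-1)^{2 - \deg(v)} (-1)^{\deg(v) - 1} = -1$.
	This proves the first claim.
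	The second follows since $-0 = 0$ and $-k = k$ in $A$.
\end{proof}


\section{Homological blocks as Gaussian integrals} \label{sec:HB}


In this section, we show that the homological block is an average of $\Phi(t,x)$.
We write $z^l \coloneqq \prod_{v} z_v^{l_v}$ and
\[
\delta \coloneqq (\deg(v))_{v \in V}, \qquad
Q(l) \coloneqq -l^\top W^{-1} l, \qquad
F(z) \coloneqq \prod_{v \in V} (z_v - z_v^{-1})^{2 - \deg(v)}.
\]
For $\veps \in \{\pm 1\}^V$ and $t > 0$, let $T_\veps$ be the torus given by $\abs{z_v} = e^{-t \veps_v}$ for $v \in V$.

\begin{dfn}[{\cite[Subsection 3.4]{GPPV}}] \label{dfn:HB}
	The homological block of $M(\Gamma)$ is
	\[
	\widehat{Z}_\Gamma(q) \coloneqq
	\frac{q^\Delta}{2^{\abs{V}}} \sum_{\veps \in \{\pm 1\}^V} \int_{T_\veps}
	\Biggl( \sum_{l \in \delta + 2\Z^V} q^{Q(l)/4} z^l \Biggr) F(z) \prod_{v \in V} \frac{dz_v}{2\pi i z_v}.
	\]
\end{dfn}

By Cauchy's theorem, the integrals do not change when the radii tend to $1$ with $q$ fixed.
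So this is the usual principal value integral over $\abs{z_v} = 1$, normalised as in \cite{M1}.

Let $g(x) \coloneqq \pi^{-\abs{V}/2} \abs{\det W}^{1/2} \exp(x^\top W x)$.
For $\xi \in \R^V$ we have $\abs{g(\xi + i\veps)} = e^{-\veps^\top W \veps} g(\xi)$.
Since $W$ is negative definite, it follows that
\begin{equation} \label{eq:moments}
	\int_{\R^V + i\veps} \abs{g(x)}\, (1 + \abs{x})^N \, dx < \infty \qquad \text{for every } N \ge 0.
\end{equation}

\begin{prop} \label{prop:integral}
	For $t > 0$ and $q = \zeta_k e^{-t^2}$, we have
	\[
	\widehat{Z}_\Gamma(q)
	= \frac{\gamma\, q^\Delta}{2^{\abs{V}}} \sum_{\veps \in \{\pm 1\}^V} \int_{\R^V + i\veps} g(x)\, \Phi(t,x) \, dx.
	\]
\end{prop}

The proof rests on the classical formulas for the Fourier transforms of a finite and a continuous Gaussian.

\begin{lem} \label{lem:Gauss}
	For $l \in \Z^V$, $y \in \R^V$ and $\veps \in \{\pm 1\}^V$, we have
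	\[
	\gamma \sum_{\mu \in A^V} \zeta_{4k}^{\mu^\top W \mu}\, \zeta_{2k}^{-l^\top \mu} = \bm{e}\left( \frac{Q(l)}{4k} \right),
	\qquad
	\int_{\R^V + i\veps} g(x)\, e^{-i y^\top x} \, dx = e^{-Q(y)/4}.
	\]
\end{lem}

\begin{proof}
	For any negative definite symmetric integer matrix $W$, reciprocity of Gauss sums \cite[Theorem 1]{DT} states that
	\begin{equation} \label{eq:reciprocity}
		\gamma \sum_{\mu \in A^V} \zeta_{4k}^{\mu^\top W \mu}\, \zeta_{2k}^{-l^\top \mu}
		= \chi(l)\, \bm{e}\left( \frac{Q(l)}{4k} \right),
	\end{equation}
	where
	\[
	\chi(l) \coloneqq \abs{\det W}^{-1/2} \sum_{a \in \Z^V / W\Z^V} \bm{e}\left( -k\, a^\top W^{-1} a - a^\top W^{-1} l \right).
	\]
	When $\det W = \pm 1$, only $a = 0$ occurs and $\chi(l) = 1$.
	The second formula is the standard Gaussian integral over $\R^V$, with the contour shifted by Cauchy's theorem.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:integral}]
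	Fix $\veps$.
	The function $F$ is holomorphic near $T_\veps$, so it has an absolutely convergent Laurent expansion $F(z) = \sum_l c_\veps(l) z^{-l}$ on $T_\veps$.
	Only $l \in \delta + 2\Z^V$ occur, because $z_v \mapsto -z_v$ multiplies $F$ by $(-1)^{\deg(v)}$.
	Thus the integral over $T_\veps$ in Definition~\ref{dfn:HB} equals $\sum_l c_\veps(l)\, q^{Q(l)/4}$.

	For $\mu \in A^V$ and $x \in \R^V + i\veps$, the point $z(\mu,x) \coloneqq (\zeta_{2k}^{\mu_v} e^{itx_v})_{v \in V}$ lies on $T_\veps$.
	By \eqref{eq:q}, the product of the two formulas of Lemma~\ref{lem:Gauss} with $y = tl$ reads
	\begin{equation} \label{eq:monomial}
		q^{Q(l)/4}
		= \gamma \int_{\R^V + i\veps} g(x) \sum_{\mu \in A^V} \zeta_{4k}^{\mu^\top W \mu}\, z(\mu,x)^{-l} \, dx.
	\end{equation}
	Multiply by $c_\veps(l)$ and sum over $l$.
	We may sum under the integral sign, since $g$ is integrable and $\sum_l \abs{c_\veps(l) z^{-l}}$ is finite and constant on $T_\veps$.
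	As $F(z(\mu,x)) = \prod_v s_v(\mu_v)^{2 - \deg(v)}$, the result is
	\[
	\sum_l c_\veps(l)\, q^{Q(l)/4} = \gamma \int_{\R^V + i\veps} g(x)\, \Phi(t,x) \, dx.
	\]
	Summing over $\veps$ gives the proposition.
\end{proof}


\section{An asymptotic estimate} \label{sec:estimate}


In this section, we compare $\Phi(t,x)$ with $\Phi^\circ$.
In view of \eqref{eq:moments}, we can afford errors which grow polynomially in $x$.

\begin{dfn}
	For a function $f$ on $(0,1] \times X$ and $a \in \Z$, we write $f = \calO(t^a)$ if there are constants $C, N \ge 0$ such that
	$\abs{f(t,x)} \le C t^a (1 + \abs{x})^N$ on all of $(0,1] \times X$.
\end{dfn}

The usual rules hold.
In particular, $\calO(t^a)\, \calO(t^b) = \calO(t^{a+b})$, and $(c + \calO(t))(c' + \calO(t)) = cc' + \calO(t)$ for constants $c$ and $c'$.

\begin{prop} \label{prop:estimate}
	We have $\Phi(t,x) = \Phi^\circ + \calO(t)$.
\end{prop}

We first estimate a single factor.

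\begin{lem} \label{lem:sine}
	Let $v \in V$ and $d \in \Z$.
	\begin{enumerate}
		\item If $n \in \{0, k\}$, then $s_v(n)^d = \calO(t^d)$.
		\item If $n \in A^\circ$, then $s_v(n)^d = s(n)^d + \calO(t)$.
	\end{enumerate}
\end{lem}

\begin{proof}
	By the rules above, we may assume $d = \pm 1$.
	For $y \in \bbC$ with $\abs{\im y} \le 1$, we have $\abs{\cos y} \le 2$ and $\abs{\sin y} \ge \sinh \abs{\im y} \ge \abs{\im y}$.
	Since $\im x_v = \pm 1$, these give $\abs{s_v(n) - s(n)} \le 4t \abs{x_v}$ and $\abs{s_v(n)} \ge 2t$.
	So for all $n \in A$,
	\[
	s_v(n) = s(n) + \calO(t), \qquad s_v(n)^{-1} = \calO(t^{-1}).
	\]
	This proves (i), and (ii) for $d = 1$.
	For $n \in A^\circ$, it also gives
	\[
	s_v(n)^{-1} = s(n)^{-1} + \frac{s(n) - s_v(n)}{s(n)}\, s_v(n)^{-1} = s(n)^{-1} + \calO(t)\, s_v(n)^{-1}.
	\]
	Inserting $s_v(n)^{-1} = \calO(t^{-1})$ on the right shows that $s_v(n)^{-1} = \calO(1)$.
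	Inserting this better bound proves (ii) for $d = -1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:estimate}]
	In parallel with \eqref{eq:B0}, define functions of $(t,x)$ by
	\begin{equation} \label{eq:B}
		B_v(m) \coloneqq
		\sum_{n \in A} \zeta_{4k}^{w_v n^2 + 2mn}\, s_v(n)^{2 - \deg(v)} \prod_{u \in \ch(v)} B_u(n).
	\end{equation}
	Then $\Phi(t,x) = B_r(0)$ by \eqref{eq:form}.
	It is therefore enough to show that
	\[
	B_v(m) = B_v^\circ(m) + \calO(t) \qquad \text{for all } v \in V \text{ and } m \in A.
	\]
	Assume this for the children of $v$, and consider the $n$-th term of \eqref{eq:B}.

	If $n \in A^\circ$, then this term equals the $n$-th term of \eqref{eq:B0} up to $\calO(t)$, by Lemma~\ref{lem:sine}~(ii) and the induction hypothesis.

	If $n \in \{0, k\}$, then $B_u^\circ(n) = 0$ for every child $u$ by Lemma~\ref{lem:odd}, and so $B_u(n) = \calO(t)$ by the induction hypothesis.
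	By Lemma~\ref{lem:sine}~(i), the term is $\calO(t^{2 - \deg(v) + \abs{\ch(v)}})$.
	The exponent is at least $1$ by \eqref{eq:children}, which completes the induction.
\end{proof}


\section{Proof of the main theorem} \label{sec:proof}


It remains to integrate the estimate.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
	By Lemma~\ref{lem:Gauss} with $y = 0$, the integral of $g$ over $\R^V + i\veps$ is $1$.
	Hence Proposition~\ref{prop:estimate} gives, for $0 < t \le 1$,
	\[
	\left\lvert \int_{\R^V + i\veps} g(x)\, \Phi(t,x) \, dx - \Phi^\circ \right\rvert
	\le C t \int_{\R^V + i\veps} \abs{g(x)}\, (1 + \abs{x})^N \, dx.
	\]
	The right hand side tends to $0$ as $t \to +0$ by \eqref{eq:moments}.
	Propositions~\ref{prop:integral} and~\ref{prop:WRT} now yield
	\[
	\lim_{t \to +0} \widehat{Z}_\Gamma(\zeta_k e^{-t^2})
	= \gamma\, \bm{e}(\Delta/k)\, \Phi^\circ
	= 2(\zeta_{2k} - \zeta_{2k}^{-1}) \WRT_k(M(\Gamma)). \qedhere
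	\]
\end{proof}

We close with the two extensions announced in Section~\ref{sec:intro}.

\begin{rem} \label{rem:nontangential}
	The limit also holds non-tangentially.
	Fix $c > 0$ and let $q = \zeta_k e^{-\lambda t^2}$ with $\abs{\lambda} = 1$ and $\re \lambda \ge c$.
	Replace $g$ by $g_\lambda(x) \coloneqq \lambda^{-\abs{V}/2} g(\lambda^{-1/2} x)$, using principal branches.
	The integral in Lemma~\ref{lem:Gauss} becomes $e^{-\lambda Q(y)/4}$, so Proposition~\ref{prop:integral} holds with $g_\lambda$ and the same $\Phi(t,x)$.
	Moreover, $\abs{g_\lambda(\xi + i\veps)} \le C' \exp(c\, \xi^\top W \xi + C' \abs{\xi})$ with $C'$ independent of $\lambda$.
	Thus the integrals \eqref{eq:moments} are bounded uniformly in $\lambda$, and the convergence above is uniform in $\lambda$.
\end{rem}

\begin{rem} \label{rem:det}
	The hypothesis $\det W = \pm 1$ was used only to get $\chi(l) = 1$ in \eqref{eq:reciprocity}.
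	For an arbitrary negative definite plumbing, there is a homological block $\widehat{Z}_b(q)$ for each $b \in (\delta + 2\Z^V)/2W\Z^V$, obtained by restricting the sum in Definition~\ref{dfn:HB} to $l \in b + 2W\Z^V$.
	By \eqref{eq:reciprocity}, the left hand side of \eqref{eq:monomial} becomes $\chi(l)\, q^{Q(l)/4}$, and $\chi$ is constant on each class $b$.
	Hence Proposition~\ref{prop:integral} holds with $\sum_b \chi(b) \widehat{Z}_b(q)$ in place of $\widehat{Z}_\Gamma(q)$.
	The rest of the proof is unchanged and gives
	\[
	\WRT_k(M(\Gamma))
	= \frac{1}{2(\zeta_{2k} - \zeta_{2k}^{-1})} \lim_{q \to \zeta_k} \sum_{b} \chi(b)\, \widehat{Z}_b(q),
	\]
	which is the main theorem of \cite{M2}.
\end{rem}


\end{document}
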